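\documentclass[]{article}

\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\nca}{\operatorname{nca}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wdt}[1]{\lVert #1\rVert}
\newcommand{\trees}{\mathsf{Trees}}
\newcommand{\bintrees}{\mathsf{BinaryTrees}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Labels for nearest common ancestors need $1.65\log n$ bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
An NCA labeling scheme gives distinct binary strings to the nodes of a rooted tree so that the strings of two nodes determine the string of their nearest common ancestor.

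We prove that every such scheme for trees with $n$ nodes needs labels of size $1.65\log n-O(1)$, and that $1.59\log n-O(1)$ is needed already for binary trees.\footnote{Logarithms are binary throughout.} The previous lower bound, by Alstrup, Halvorsen and Larsen (SODA'14), was $1.008\log n-O(1)$ and did not apply to binary trees. The best published upper bounds are $2.318\log n$ and $1.894\log n$, by Gawrychowski, Kuhn, {\L}opusza\'nski, Panagiotou and Su (SODA'18). Our bounds assume nothing about the decoder and also hold for randomized schemes.

The proof counts pairs of labels, and two further results show that pairs are more powerful than single labels. There are families of trees for which labeling schemes are polynomially smaller than NCA-universal trees, which answers a question of Kuhn, Panagiotou and Su. And when a query must return a predefined $k$-bit string attached to the NCA, the optimal label size is $(\frac12+o(1))k\log n$ as $k,n\to\infty$.
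\end{abstract}

\section{Introduction}

A \emph{labeling scheme} stores a tree in distributed form. Each node receives a binary string, its \emph{label}, and a query about two nodes has to be answered from their two labels alone. The cost of a scheme is the size of its longest label. For most basic queries on trees with $n$ nodes, the leading term of the optimal cost is known. It is $\log n$ for adjacency~\cite{ADK} and for ancestry~\cite{FK}, and $\frac14\log^2 n$ for distance~\cite{FGNW}.

The nearest common ancestor (NCA) query is an exception. Here the answer is itself a label, namely that of the NCA of the two nodes. Alstrup, Gavoille, Kaplan and Rauhe~\cite{AGKR} showed that $O(\log n)$ bits suffice. Alstrup, Halvorsen and Larsen~\cite{AHL} reduced this to $2.772\log n+O(1)$ and proved a lower bound of $1.008\log n-O(1)$. Gawrychowski and {\L}opusza\'nski~\cite{GL} and Kuhn, Panagiotou and Su~\cite{KPS} (see~\cite{GKLPS} for the joint version) then obtained $2.318\log n$ for general trees and $1.894\log n$ for binary trees. Closing the gap is posed as an open problem in~\cite{KPS}. As far as we know, the published lower bound has not moved since~\cite{AHL}. It left open that NCA labels could be within one percent of the size of plain identifiers, and that $(1+o(1))\log n$ bits could suffice for binary trees.

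Our main result, Theorem~\ref{theo:main}, is that labels of size $1.65\log n-O(1)$ are necessary for general trees, and $1.59\log n-O(1)$ for binary trees. The provable overhead beyond $\log n$ thus grows from $0.008\log n$ to $0.65\log n$. For binary trees, the known scheme is now within a factor $1.2$ of optimal. We do not determine the optimal constants.

The argument in~\cite{AHL} finds many trees of which any two have few labels in common. Ours is different. We color each ordered pair of labels by the answer that the decoder gives on it. Suppose that a label $u$ is used at a node whose two subtrees are arbitrary trees with $x$ and $y$ leaves. One would expect the color class of $u$ to be at least as large as the product of the numbers of labels needed for $x$ and for $y$ leaves. The difficulty is that the labels in one subtree may depend on the other subtree. We overcome it by proving a stronger, weighted statement, for which the product rule does hold. Comb-shaped trees then force many large color classes. All classes together have as many elements as the square of the number of labels, so taking a square root closes the recursion.

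\subsection{Variations and related work.}
The schemes of~\cite{GL,KPS} come from \emph{NCA-universal trees}, that is, trees into which every tree of a family embeds with NCAs preserved. Such trees must have $\Omega(n^{2.174})$ nodes for general trees and $\Omega(n^{1.728})$ nodes for binary trees~\cite{GL}. These bounds say nothing about other schemes, and it is asked in~\cite{KPS} whether every scheme for a family of trees can be replaced by an equivalent universal tree. Theorem~\ref{theo:separation} gives a negative answer, with a polynomial gap, on the very trees behind the $\Omega(n^{2.174})$ bound. The question remains open for the family of all trees.

In another variation, every node comes with a \emph{predefined} string of $k$ bits, and a query returns the string of the NCA. Peleg~\cite{Peleg} proved that the optimal label size is $\Theta(\log^2 n)$ when the strings are node identifiers, and $(3+k)\log n+1$ bits suffice in general~\cite{AHL}. Theorem~\ref{theo:predefined} shows that the optimum is $\frac12k\log n$ up to lower-order terms.

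We build on several earlier ideas. Counting pairs of labels and taking a square root is the method of Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} for distance labels. There the tree has a fixed shape and the information lies in edge weights, whereas here the shape is all there is. Substituting caterpillars into trees is the source of the bounds in~\cite{GL}. The count in Lemma~\ref{lemm:combs} is the argument for disjoint unions of cliques found in~\cite{ABR,GJ}. Dividing a piece of information between the two labels of a query was used for distances in~\cite{FGNW}.

\section{Preliminaries}

Trees are rooted and unordered, and are considered up to isomorphism. A \emph{forest} is a nonempty multiset of trees, and a tree is also regarded as a forest. We write $\Phi+\Psi$ for the disjoint union of two forests, and $\langle\Phi\rangle$ for the tree whose root has the trees of $\Phi$ as its child subtrees. The \emph{width} $\wdt{\Phi}$ is the number of leaves of $\Phi$. A forest is \emph{reduced} if no node has exactly one child. A reduced tree of width $m$ has at most $2m-1$ nodes.

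A \emph{decoder} is a finite set $U$ of labels together with a function $f\colon U\times U\to U$. A \emph{labeling} of a tree $T$ is an injective map $l$ from the nodes of $T$ to $U$ such that
\[
f(l(v),l(w))=l(\nca(v,w))\qquad\text{for all nodes $v,w$ of $T$.}
\]
An NCA labeling scheme with label size $L$ for a family of trees is a decoder whose labels are the strings of length at most $L$, together with a labeling of each tree in the family. The decoder may depend on $n$ and need not be efficient.

A set of nodes that is closed under $\nca$ forms a tree under the ancestor relation, and a labeling restricts to a labeling of this tree. We use this fact throughout. In particular, it makes no difference whether we speak of trees with exactly $n$ or at most $n$ nodes, since a path can be added above the root.

Fix a decoder, and let $X,Z\subseteq U$ and $u\in U$. We define:
\begin{itemize}
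\item $\HH(X,Z)$, the set of trees that have a labeling with all leaf labels in $X$ and all other labels in $Z$;
\item $\FF(X,u)$, the set of forests $\Phi$ such that $\langle\Phi\rangle$ has a labeling with all leaf labels in $X$ and root label $u$;
\item $P_u(X)$, the number of pairs $(w,v)\in X\times X$ with $f(w,v)=u$.
\end{itemize}
Note that $\sum_{u\in U}P_u(X)=|X|^2$.

\section{Lower bound}

This section introduces weightings of forests that certify lower bounds on the number of labels or on the number of pairs of labels. We show how to pass from pairs to labels and from labels back to pairs, now with larger forests. We then compute an exponent for which this round trip loses nothing.

\subsection{Weightings and certificates.}
A \emph{weighting} is a nonnegative function $\alpha$ supported on finitely many reduced forests, all of width at least $2$. We write $\alpha(\mathcal A)$ for the total weight of a set $\mathcal A$ of forests, and $\alpha[m]$ for the total weight of the forests of width at most $m$. The weighting that gives weight $1$ to $\Phi$ and nothing to any other forest is denoted $\delta_\Phi$.

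In the following definitions, the inequality must hold for \emph{every} decoder and all $X$, $Z$ and $u$.
\begin{itemize}
\item $\psi$ is a \emph{tree certificate} if it is supported on trees and $\psi(\HH(X,Z))\le\sum_{u\in Z}P_u(X)$.
\item $\theta$ is a \emph{root certificate} if $\theta(\FF(X,u))\le P_u(X)$.
\item $\varphi$ is \emph{feasible} if $\varphi(\FF(X,u))\le|X|$.
\end{itemize}
Each of these properties is preserved under convex combinations and under decreasing weights. Let $E$ be the forest consisting of two single nodes. Then $\delta_E$ is a root certificate and $\delta_{\langle E\rangle}$ is a tree certificate.

\begin{lemma}\label{lemm:sqrt}
For every weighting $\alpha$ there is a weighting $\hat\alpha$ with the same support such that $\hat\alpha[m]=\sqrt{\alpha[m]}$ for all $m$, and $\hat\alpha(\mathcal A)\le\sqrt{\alpha(\mathcal A)}$ for every set $\mathcal A$.
\end{lemma}
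\begin{proof}
List the support as $\Phi_1,\Phi_2,\dots$ in order of nondecreasing width. Let $s_i=\sum_{j\le i}\alpha(\Phi_j)$, and put $\hat\alpha(\Phi_i)=\sqrt{s_i}-\sqrt{s_{i-1}}$. The first claim follows by telescoping.

For the second, let $s_i'$ be the sum of $\alpha(\Phi_j)$ over those $j\le i$ with $\Phi_j\in\mathcal A$. If $\Phi_i\in\mathcal A$, then $s_i'-s_{i-1}'=s_i-s_{i-1}$ and $s_{i-1}'\le s_{i-1}$. By concavity of the square root, $\hat\alpha(\Phi_i)\le\sqrt{s_i'}-\sqrt{s_{i-1}'}$. Summing over the members of $\mathcal A$ gives the claim.
\end{proof}

\begin{lemma}\label{lemm:feasible}
Let $\psi$ be a tree certificate and $\theta$ a root certificate. If $s,t\ge0$ and $s^2+t^2\le1$, then $s\hat\psi+t\hat\theta$ is feasible.
\end{lemma}
\begin{proof}
Let $\FF=\FF(X,u)$. Labelings are injective, so every tree in $\FF$ belongs to $\HH(X,U\setminus\{u\})$. Lemma~\ref{lemm:sqrt} therefore gives
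\[
\hat\psi(\FF)^2+\hat\theta(\FF)^2\le\psi(\FF)+\theta(\FF)\le\sum_{u'\ne u}P_{u'}(X)+P_u(X)=|X|^2 .
\]
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the product rule. It applies feasibility twice, to sets that are defined from the decoder. This is why feasibility has to cover sets $X$ that can label only some of the forests.

\begin{lemma}\label{lemm:product}
If $\varphi$ is feasible, then for every decoder and all $X$ and $u$,
\[
P_u(X)\ \ge\sum_{(\Phi,\Psi)\,:\ \Phi+\Psi\in\FF(X,u)}\varphi(\Phi)\varphi(\Psi),
\]
where the sum is over ordered pairs of forests.
\end{lemma}
\begin{proof}
For $w\in X$ and a forest $\Psi$, define
\[
N(w)=\{v\in X: f(w,v)=u\},\qquad W(\Psi)=\{w\in X:\Psi\in\FF(N(w),u)\}.
\]
Feasibility, applied first to the sets $N(w)$ and then to the sets $W(\Psi)$, gives
\begin{align*}
P_u(X)=\sum_{w\in X}|N(w)|&\ge\sum_{w\in X}\varphi\bigl(\FF(N(w),u)\bigr)=\sum_\Psi\varphi(\Psi)\,|W(\Psi)|\\
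&\ge\sum_\Psi\varphi(\Psi)\,\varphi\bigl(\FF(W(\Psi),u)\bigr).
\end{align*}
It remains to show that $\Phi+\Psi\in\FF(X,u)$ implies $\Phi\in\FF(W(\Psi),u)$. Take a labeling of $\langle\Phi+\Psi\rangle$ with leaf labels in $X$ and root label $u$, and let $w$ be the label of any leaf of $\Phi$. The NCA of this leaf and a leaf of $\Psi$ is the root, so all leaf labels of $\Psi$ lie in $N(w)$. Restricting the labeling to $\langle\Psi\rangle$ shows that $w\in W(\Psi)$. Restricting it to $\langle\Phi\rangle$ now shows that $\Phi\in\FF(W(\Psi),u)$.
\end{proof}

\subsection{Combs.}
Lemma~\ref{lemm:product} bounds a single color class. We next force many classes to be large.

Let $G$ be a reduced forest with at least two trees, and let $A$ be a tree of $G$ of maximum width. The \emph{$k$-comb} of $G$ has a path $z_1,\dots,z_k$, called its \emph{spine}, with $z_k$ as the root. The child subtrees of $z_1$ form a copy of $G$. For $i>1$, the node $z_i$ has the child $z_{i-1}$, and its other child subtrees form a copy of $G$ with $A$ removed.

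For each $j\ge1$, fix a reduced binary tree with $j$ leaves. Let $C_{j,k}(G)$ be obtained from it by replacing every leaf with a $k$-comb of $G$. This tree is reduced, and it is binary if $G$ consists of two binary trees. Its width is $j(k\wdt{G}-(k-1)\wdt{A})$. Hence
\begin{equation}\label{eq:width}
\wdt{C_{j,k}(\Phi+\Psi)}\le
\begin{cases}
j(\wdt{\Phi}+k\wdt{\Psi})&\text{if $\Phi$ is a tree,}\\
j(k\wdt{\Phi}+\wdt{\Psi})&\text{if $\Psi$ is a tree,}\\
jk(\wdt{\Phi}+\wdt{\Psi})&\text{always.}
\end{cases}
\end{equation}

\begin{lemma}\label{lemm:combs}
For every decoder and all $X$ and $Z$,
\[
\bigl|\{u\in Z: G\in\FF(X,u)\}\bigr|\ \ge\ \bigl|\{(j,k): C_{j,k}(G)\in\HH(X,Z)\}\bigr|.
\]
\end{lemma}
\begin{proof}
Let $Z'$ be the set on the left. Consider a labeling that witnesses $C_{j,k}(G)\in\HH(X,Z)$, and a spine node $z_i$ with $i>1$. This node, its copy of $G$ without $A$, and the copy of $A$ attached to $z_1$ form an $\nca$-closed set isomorphic to $\langle G\rangle$. The subtree rooted at $z_1$ is also $\langle G\rangle$. So all spine labels belong to $Z'$.

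Call labels $a,b$ \emph{comparable} if $f(a,b)\in\{a,b\}$. This notion depends only on the decoder. Within one labeling, labels on the same spine are comparable. Labels on different spines are not, by injectivity.

Let $k_j$ be the largest $k$ with $C_{j,k}(G)\in\HH(X,Z)$, or $0$ if there is none. Since $U$ is finite, $\sum_jk_j$ is finite, and it is at least the right-hand side. We go through the $j$ with $k_j>0$ in increasing order. For each of them we choose $k_j$ pairwise comparable labels in $Z'$, disjoint from all earlier choices. At step $j$, take a witnessing labeling of $C_{j,k_j}(G)$. At most $j-1$ sets have been chosen so far, and each of them meets the labels of at most one of the $j$ spines. So some spine has only new labels, and we choose those. Thus $|Z'|\ge\sum_jk_j$.
\end{proof}

\begin{corollary}\label{coro:step}
If $\varphi$ is feasible, then for every $n$ the weightings
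\[
\theta_\varphi=\sum_{\Phi,\Psi}\varphi(\Phi)\varphi(\Psi)\,\delta_{\Phi+\Psi}
\quad\text{and}\quad
\psi_\varphi=\sum_{\Phi,\Psi}\varphi(\Phi)\varphi(\Psi)\sum_{j,k\ge1}\delta_{C_{j,k}(\Phi+\Psi)},
\]
restricted to width at most $n$, are a root certificate and a tree certificate, respectively.
\end{corollary}
\begin{proof}
The claim for $\theta_\varphi$ is Lemma~\ref{lemm:product}. Summing that lemma over $u\in Z$ gives
\[
\sum_{u\in Z}P_u(X)\ge\sum_{\Phi,\Psi}\varphi(\Phi)\varphi(\Psi)\,\bigl|\{u\in Z:\Phi+\Psi\in\FF(X,u)\}\bigr|,
\]
and by Lemma~\ref{lemm:combs} this is at least $\psi_\varphi(\HH(X,Z))$.
\end{proof}

\subsection{Four integrals.}
Fix $c>1$, and let $\nu$ be the measure on $(0,\infty)$ with $\nu((0,x])=x^c$. For $x,y>0$, let $h_0(x,y)$ be $1$ if $x+y\le1$ and $0$ otherwise. Guided by~\eqref{eq:width}, we also count pairs of positive integers as follows:
\begin{align*}
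h_1(x,y)&=\bigl|\{(j,k): j\min(x+ky,\,kx+y)\le1\}\bigr|,\\
h_2(x,y)&=\bigl|\{(j,k): j(x+ky)\le1\}\bigr|,\\
h_3(x,y)&=\bigl|\{(j,k): jk(x+y)\le1\}\bigr|.
\end{align*}
Each $h_i$ is nonincreasing in both variables and vanishes when $x+y>1$. Put
\[
I_i=\iint h_i(x,y)\,d\nu(x)\,d\nu(y),\qquad
I_i(m)=\iint h_i\Bigl(x+\frac2m,\,y+\frac2m\Bigr)\,d\nu(x)\,d\nu(y).
\]
Outside countably many lines, the second integrand increases to the first as $m\to\infty$. So $I_i(m)\to I_i$ by monotone convergence.

\begin{lemma}\label{lemm:transfer}
Let $\alpha,\alpha'$ be weightings with $\alpha[p]\ge bp^c$ and $\alpha'[p]\ge b'p^c$ for all integers $p$ with $2\le p\le m-2$, where $b,b'\ge0$. Then for $i=0,1,2,3$,
\[
\sum_{\Phi,\Psi}\alpha(\Phi)\alpha'(\Psi)\,h_i\Bigl(\frac{\wdt{\Phi}}m,\frac{\wdt{\Psi}}m\Bigr)\ \ge\ bb'\,m^{2c}I_i(m).
\]
\end{lemma}
\begin{proof}
Let $g\ge0$ be a nonincreasing function on $[2,\infty)$ that vanishes beyond $m-2$. We claim that
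\[
\sum_\Phi\alpha(\Phi)\,g(\wdt{\Phi})\ge b\int g(x+2)\,d\nu(x).
\]
Both sides are integrals over $\tau>0$ of the corresponding expressions for the indicator function of $\{g>\tau\}$. If that set is nonempty, it is an interval from $2$ to some $x_\tau\le m-2$, and it contributes $b(x_\tau-2)^c$ on the right. If $x_\tau>2$, it contributes at least $\alpha[\lceil x_\tau\rceil-1]\ge b(x_\tau-1)^c$ on the left. This proves the claim.

Apply the claim to $\alpha$ in the first variable, and then to $\alpha'$ in the second. The vanishing condition holds because the other argument of $h_i$ is always at least $2/m$. Rescaling both variables by $m$ gives the factor $m^{2c}$.
\end{proof}

\begin{lemma}\label{lemm:numbers}
For $c=1.59$ we have $I_1>1$. For $c=1.65$ and $r=0.574$ we have
\[
(1+r^2)I_0>r^2\qquad\text{and}\qquad 144I_1+120rI_2+25r^2I_3>169 .
\]
\end{lemma}
\begin{proof}
The beta integral gives
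\[
I_0=\int_0^1(1-y)^c\,d\nu(y)=\frac{\Gamma(c+1)^2}{\Gamma(2c+1)}.
\]
By scaling, the triangle $\{px+qy\le1\}$ has measure $(pq)^{-c}I_0$. With $\zeta$ denoting the Riemann zeta function, it follows that
\[
I_2=\zeta(c)\zeta(2c)I_0\qquad\text{and}\qquad I_3=\zeta(2c)^2I_0 .
\]

For $I_1$ we need the measure of the intersection of the triangles $\{x+ky\le1\}$ and $\{kx+y\le1\}$. For $k=1$ it is $I_0$. In general it is twice the measure of $\{y\le x,\ kx+y\le1\}$, and the substitution $y=tx$ turns this into $\int_0^1(k+t)^{-2c}\,d\nu(t)$. Inclusion--exclusion now gives
\[
I_1=\zeta(2c)\bigl((2\zeta(c)-1)I_0-V\bigr),\qquad V=\int_0^1g(t)\,d\nu(t),\qquad g(t)=\sum_{k\ge2}(k+t)^{-2c}.
\]
The function $g$ is convex, so it lies below its piecewise linear interpolation at $0$, $\frac12$ and $1$. Integrating the interpolation yields
\[
V\le\frac{2^{-c}g(0)+(2-2^{1-c})\,g(\frac12)+(c-1+2^{-c})\,g(1)}{c+1}.
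\]
Here $g(0)=\zeta(2c)-1$, $g(1)=g(0)-2^{-2c}$ and $g(\frac12)=(2^{2c}-1)\zeta(2c)-2^{2c}-(\frac32)^{-2c}$. Evaluating $\Gamma$ and $\zeta$ gives the following bounds.
\begin{center}\small
\begin{tabular}{cccccccc}
\toprule
$c$ & $I_0>$ & $\zeta(c)>$ & $\zeta(2c)>$ & $g(0)<$ & $g(\frac12)<$ & $g(1)<$ & $V<$\\
\midrule
$1.59$ & $0.2664$ & $2.313$ & $1.1699$ & $0.1700$ & $0.0949$ & $0.0597$ & $0.0921$\\
$1.65$ & $0.2490$ & $2.160$ & $1.1519$ & $0.1520$ & $0.0823$ & $0.0505$ & $0.0791$\\
\bottomrule
\end{tabular}
\end{center}
The first row gives $I_1>1.02$. The second gives $I_1>0.861$, $I_2>0.619$ and $I_3>0.330$. Since $r^2=0.329476$, we get $(1+r^2)I_0>0.331>r^2$ and
\[
144I_1+120rI_2+25r^2I_3>123.98+42.63+2.71>169.\qedhere
\]
\end{proof}

\subsection{The recursion and a lower bound.}

\begin{lemma}\label{lemm:induction}
Let $c=1.65$. There is a constant $a>0$ such that for every $n\ge2$ there is a tree certificate $\psi$, supported on trees of width at most $n$, with $\psi[m]\ge a^2m^{2c}$ for all integers $2\le m\le n$. The same holds for $c=1.59$ with $\psi$ supported on binary trees.
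\end{lemma}
\begin{proof}
Let $c=1.65$ and $r=0.574$. By Lemma~\ref{lemm:numbers}, there are $\eta\in(0,1)$ and an integer $m_0\ge2$ such that, for all $m\ge m_0$,
\begin{gather}
(1-\eta)(1+r^2)I_0(m)\ge r^2,\label{eq:root}\\
(1-\eta)\bigl(144I_1(m)+120rI_2(m)+25r^2I_3(m)\bigr)\ge169.\label{eq:tree}
\end{gather}
Set $a^2=\eta m_0^{-2c}$. We show by induction on $n$ that there are a tree certificate $\psi$ and a root certificate $\theta$, both supported on width at most $n$, with
\begin{equation}\label{eq:hyp}
\psi[m]\ge a^2m^{2c}\quad\text{and}\quad\theta[m]\ge r^2a^2m^{2c}\qquad\text{for }2\le m\le n.
\end{equation}
For $n=2$, take $\psi=\eta\delta_{\langle E\rangle}$ and $\theta=\eta\delta_E$.

Suppose that $\psi$ and $\theta$ satisfy~\eqref{eq:hyp}. Then $\hat\psi[m]\ge am^c$ and $\hat\theta[m]\ge ram^c$ for $2\le m\le n$. By Lemma~\ref{lemm:feasible}, the weightings
\[
\varphi=\frac{12\hat\psi+5\hat\theta}{13}\qquad\text{and}\qquad\varphi'=\frac{\hat\psi+r\hat\theta}{\sqrt{1+r^2}}
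\]
are feasible. Define
\[
\psi^+=(1-\eta)\psi_\varphi+\eta\delta_{\langle E\rangle}\qquad\text{and}\qquad\theta^+=(1-\eta)\theta_{\varphi'}+\eta\delta_E,
\]
both restricted to width at most $n+1$. By Corollary~\ref{coro:step} and convexity, $\psi^+$ is a tree certificate and $\theta^+$ is a root certificate. We check~\eqref{eq:hyp} for them and for $2\le m\le n+1$.

If $m<m_0$, then $\psi^+[m]$ and $\theta^+[m]$ are both at least $\eta\ge a^2m^{2c}$. So let $m\ge m_0$. We have $\varphi'[p]\ge a\sqrt{1+r^2}\,p^c$ for $2\le p\le n$, and Lemma~\ref{lemm:transfer} gives
\[
\theta_{\varphi'}[m]\ge a^2(1+r^2)I_0(m)\,m^{2c}.
\]
By~\eqref{eq:root}, this implies $\theta^+[m]\ge r^2a^2m^{2c}$.

For $\psi_\varphi[m]$, expand $\varphi(\Phi)\varphi(\Psi)$ into four terms, and recall that $\hat\psi$ is supported on trees. Let $x=\wdt{\Phi}/m$ and $y=\wdt{\Psi}/m$. By~\eqref{eq:width}, the number of pairs $(j,k)$ with $\wdt{C_{j,k}(\Phi+\Psi)}\le m$ is at least
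\begin{itemize}
\item $h_1(x,y)$ in the term $\hat\psi(\Phi)\hat\psi(\Psi)$,
\item $h_2(x,y)$ in the term $\hat\psi(\Phi)\hat\theta(\Psi)$, and $h_2(y,x)$ in the term $\hat\theta(\Phi)\hat\psi(\Psi)$,
\item $h_3(x,y)$ in the term $\hat\theta(\Phi)\hat\theta(\Psi)$.
\end{itemize}
Applying Lemma~\ref{lemm:transfer} to each term, we obtain
\[
\psi_\varphi[m]\ge a^2m^{2c}\,\frac{144I_1(m)+120rI_2(m)+25r^2I_3(m)}{169}.
\]
By~\eqref{eq:tree}, this implies $\psi^+[m]\ge a^2m^{2c}$, which completes the induction.

For binary trees, let $c=1.59$ and omit $\theta$. Choose $\eta$ and $m_0$ so that $(1-\eta)I_1(m)\ge1$ for $m\ge m_0$, and define $a$ as before. In the induction step use $\varphi=\hat\psi$, which is feasible by Lemma~\ref{lemm:feasible} with $s=1$ and $t=0$. If $\psi$ is supported on binary trees, then so is $\psi^+$. Only the first of the four terms occurs, and it gives $\psi_\varphi[m]\ge a^2m^{2c}I_1(m)$. The rest of the argument is unchanged.
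\end{proof}

We can now prove the main result. Let $\trees$ and $\bintrees$ denote the families of all rooted trees and of all rooted binary trees.

\begin{theorem}\label{theo:main}
Let $c=1.65$ for $\trees$ and $c=1.59$ for $\bintrees$. Every NCA labeling scheme for the members of the family with at most $n$ nodes has label size at least $c\log n-O(1)$.

More strongly, for every $n\ge3$ there is a probability distribution on these trees such that, for every decoder with label size $L$, a random tree has a labeling with probability $O(4^L/n^{2c})$.
\end{theorem}
\begin{proof}
Let $m=\lfloor(n+1)/2\rfloor$, and let $\psi$ be the certificate of Lemma~\ref{lemm:induction} for width $m$. The trees in its support are reduced, so they have at most $n$ nodes. Choose $T$ with probability $\psi(T)/\psi[m]$. The trees that have a labeling are those in $\HH(U,U)$, and
\[
\frac{\psi(\HH(U,U))}{\psi[m]}\le\frac{|U|^2}{a^2m^{2c}}\le\frac{4^{L+1}}{a^2(n/2)^{2c}} .
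\]
This is the second claim. For a labeling scheme the left-hand side equals $1$, which gives the first.
\end{proof}

The second claim covers randomized schemes. Suppose that encoder and decoder share random bits, and that each tree receives a correct labeling with probability at least $p$. Fixing the bits shows that the label size is at least $c\log n-\frac12\log(1/p)-O(1)$.

\section{Upper bounds}

The square root in Lemma~\ref{lemm:sqrt} allows for the possibility that two labels together reveal something that neither reveals alone. In this section we construct two schemes that exploit this possibility.

\subsection{Labeling schemes versus universal trees.}
A tree $H$ is \emph{NCA-universal} for a family if every tree of the family has an injective map into $H$ that preserves NCAs. The nodes of $H$ can then be used as labels.

For $a,b\ge1$, let $K(a,b)$ be a path of $a$ nodes, rooted at one end, with $b$ leaves attached to every node and one more leaf attached to the lowest node. Its width is $ab+1$. A sequence $(a_1,b_1),\dots,(a_t,b_t)$, where $t\ge0$, defines a tree: start from a single node, and in round $i$ replace every leaf by $K(a_i,b_i)$. For real $x$, let $F(x)$ be the number of sequences with $\prod_i(a_ib_i+1)\le x$, and let $\CC(x)$ be the family of trees that they define. Then $F(x)=0$ for $x<1$, and
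\begin{equation}\label{eq:F}
F(x)=1+\sum_{a,b\ge1}F\Bigl(\frac{x}{ab+1}\Bigr)\qquad\text{for }x\ge1.
\end{equation}

The next lemma is the argument of Gawrychowski and {\L}opusza\'nski~\cite{GL}. We include it to show that it needs only the trees in $\CC(x)$.

\begin{lemma}\label{lemm:universal}
For $x\ge1$, every NCA-universal tree $H$ for $\CC(x)$ has at least $F(x)$ leaves.
\end{lemma}
\begin{proof}
We use induction on $\lfloor x\rfloor$; the case $x<2$ is trivial. Let $H_{a,b}$ be the set of nodes $v$ of $H$ such that $K(a,b)$ embeds in the subtree rooted at $v$. This set is closed under taking ancestors. Suppose that $ab+1\le x$. Replacing all leaves of a tree in $\CC(x/(ab+1))$ by $K(a,b)$ gives a tree in $\CC(x)$. Hence $H_{a,b}$ is NCA-universal for $\CC(x/(ab+1))$ and has at least $F(x/(ab+1))$ leaves.

If $v$ is a leaf of $H_{a,b}$, then any embedding of $K(a,b)$ in the subtree of $v$ maps the root to $v$. So $v$ has at least $b+1$ children in $H$. Moreover $v\notin H_{a',b}$ for $a'>a$, because $K(a',b)$ contains $K(a,b)$ strictly below its root. Thus, for fixed $b$, the number $d_b$ of nodes of $H$ with at least $b+1$ children is at least $\sum_aF(x/(ab+1))$. The number of leaves of $H$ is $1+\sum_{b\ge1}d_b$, and~\eqref{eq:F} finishes the proof.
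\end{proof}

\begin{theorem}\label{theo:separation}
There is a constant $\varepsilon>0$ with the following property. If $M(n)$ is the number of nodes in a smallest NCA-universal tree for $\CC(n)$, then $M(n)=\Omega(n^2)$, and $\CC(n)$ has an NCA labeling scheme with label size $(1-\varepsilon)\log M(n)+O(1)$.
\end{theorem}
\begin{proof}
Direct summation gives $\sum_{ab\le11}(ab+1)^{-2}>1.01$. So $\sum_{ab\le11}(ab+1)^{-\sigma}\ge1$ for some $\sigma>2$. It follows from~\eqref{eq:F} by induction that $F(x)\ge(x/12)^\sigma$ for all $x\ge1$, the range $x\le12$ being trivial. By Lemma~\ref{lemm:universal}, $M(n)\ge F(n)\ge(n/12)^\sigma$.

For the scheme we use Shamir's secret sharing~\cite{Shamir}. Choose a prime $q\ge\max(2n,\sqrt{F(n)})$ with $q=O(\sqrt{F(n)})$. Assign a different polynomial $p_T$ of degree at most $1$ over $\mathbb F_q$ to each $T\in\CC(n)$. Fix a numbering of the nodes of each $T$ by elements of $\{0,\dots,2n-1\}$, and give node $i$ the label $(i,p_T(i))$.

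If the two labels of a query are equal, the decoder returns this label. Otherwise they are two points of $p_T$. They determine $T$ and the two nodes, and hence the label of the NCA. The number of labels is at most $2nq=O(F(n)^{1/\sigma+1/2})$, so we can take $\varepsilon=\frac12-\frac1\sigma$.
\end{proof}

\subsection{Predefined labels.}
Now let every node $u$ come with an arbitrary string $s(u)\in\{0,1\}^k$; the strings need not be distinct. Given the labels of $v$ and $w$, the decoder must return $s(\nca(v,w))$.

Let $\size(v)$ be the number of nodes in the subtree rooted at $v$. At each internal node, the edge to one child of maximum size is \emph{heavy}, and the other edges are \emph{light}. We use the following property of the scheme in~\cite[Section~4]{AHL}. Its labels have size $O(\log n)$, and from the labels of $v$ and $w$ one can compute the label of $u=\nca(v,w)$, the number of light edges above $u$, and whether the paths from $u$ to $v$ and to $w$ begin with a light edge. (The last holds for $v$ exactly when the list of sub-labels of $u$ is a proper prefix of that of $v$.)

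\begin{theorem}\label{theo:predefined}
For $k\ge2$, the optimal label size for trees with at most $n$ nodes and predefined strings of length $k$ is
\[
\tfrac12k\log n\pm O(k+\log n\log k).
\]
\end{theorem}
\begin{proof}
We begin with the scheme. Call a child $v$ of $u$ \emph{large} if $\size(v)>\size(u)/4$. A node has at most three large children. Unless $v$ is the only large child of $u$, the edge $uv$ receives a \emph{record} with the following content.
\begin{itemize}
\item If $v$ is not large, the content is all of $s(u)$.
\item If $u$ has two large children $v_1,v_2$, let $a_i=\frac12\log(\size(u)/\size(v_i))<1$. The record for $v_1$ holds the first $\lceil a_1k\rceil$ bits of $s(u)$, and the record for $v_2$ holds the last $\lceil a_2k\rceil$ bits. Since $\size(v_1)\size(v_2)\le\size(u)^2/4$, we have $a_1+a_2\ge1$.
\item If $u$ has three large children, pad $s(u)$ to even length and split it into halves $s_1,s_2$. The three records hold $s_1$, $s_2$ and $s_1\oplus s_2$.
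\end{itemize}
The records of any two edges from $u$ to its children determine $s(u)$. Each record has a header of $O(\log k)$ bits that gives its role in the list above, its length, and whether the edge is light. The label of $v$ consists of its label from~\cite{AHL}, the string $s(v)$, and the records on the path from the root to $v$, in order. The lengths of these parts are encoded with $O(\log n+\log k)$ further bits.

The content of a record on $uv$ has at most $\frac12k\log(\size(u)/\size(v))+1$ bits; in the third case this is because $\size(v)<\size(u)/2$. An edge with a record also satisfies $\size(v)\le\frac34\size(u)$, so a path has $O(\log n)$ records. Summing along the path, the label size is at most $\frac12k\log n+k+O(\log n\log k)$.

To decode, let $u=\nca(v,w)$. If $u\in\{v,w\}$, then $s(u)$ is stored in the label of $u$. Otherwise one of the two paths, say that to $v$, leaves $u$ by a light edge. Every light edge has a record, so the number of light edges above $u$ locates this record in the label of $v$, say at position $i$. If it holds all of $s(u)$, we are done. If not, then $u$ has at least two large children, and every edge from $u$ to a child has a record. The two labels have the same records above $u$, so the $i$th record of $w$ belongs to another edge from $u$. The two records give $s(u)$.

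The lower bound is the analogue of the bound for weighted distances in~\cite{GPPR}, and it follows the proof of Lemma~\ref{lemm:product}. Let $f$ be the decoder and put $q=2^{k/2}$. Consider the complete binary tree of height $h$, with a distinguished left and right child at each internal node and with independent uniform strings. Say that a set $X$ \emph{serves} an outcome if the leaves can be given labels from $X$ so that all queries on two distinct leaves are answered correctly. Let $p_h(X)$ be the probability of this event. We claim that $p_h(X)\le|X|/q^h$ for all $X$, which is clear for $h=0$.

For height $h+1$, let $s$ be the string of the root, and let $A$ and $B$ be the two subtrees. Put
\[
N_s(w)=\{v\in X:f(w,v)=s\},\qquad W_s(B)=\{w\in X:N_s(w)\text{ serves }B\}.
\]
If $X$ serves the whole tree, then $W_s(B)$ serves $A$. Using the induction hypothesis twice,
\[
p_{h+1}(X)\le\frac{\mathbb E_{s,B}|W_s(B)|}{q^h}
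=\frac{\mathbb E_s\sum_wp_h(N_s(w))}{q^h}
\le\frac{\mathbb E_s\sum_w|N_s(w)|}{q^{2h}}
\le\frac{|X|^2}{q^{2h+2}} .
\]
A probability is at most its own square root, so the claim follows. Finally, take $h=\lfloor\log(n+1)\rfloor-1$ and let $X$ be the set of all labels of size at most $L$. Then $p_h(X)=1$, so $2^{L+1}\ge q^h$ and $L\ge\frac12k(\log n-2)-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
S.~Alstrup, P.~Bille, and T.~Rauhe, \emph{Labeling schemes for small distances in trees}, SIAM J. Discrete Math. \textbf{19} (2005), no.~2, 448--462.

\bibitem{ADK}
S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen, \emph{Optimal induced universal graphs and adjacency labeling for trees}, FOCS, 2015; arXiv:1504.02306.

\bibitem{AGKR}
S.~Alstrup, C.~Gavoille, H.~Kaplan, and T.~Rauhe, \emph{Nearest common ancestors: A survey and a new algorithm for a distributed environment}, Theory Comput. Syst. \textbf{37} (2004), no.~3, 441--456.

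\bibitem{AHL}
S.~Alstrup, E.~B. Halvorsen, and K.~G. Larsen, \emph{Near-optimal labeling schemes for nearest common ancestors}, SODA, 2014; arXiv:1312.4413.

\bibitem{FK}
P.~Fraigniaud and A.~Korman, \emph{An optimal ancestry scheme and small universal posets}, STOC, 2010, pp.~611--620.

\bibitem{FGNW}
O.~Freedman, P.~Gawrychowski, P.~K. Nicholson, and O.~Weimann, \emph{Optimal distance labeling schemes for trees}, PODC, 2017; arXiv:1608.00212.

\bibitem{GJ}
C.~Gavoille and A.~Jacques, \emph{Lower bounds for induced-universal graphs}, 2025, arXiv:2508.11585.

\bibitem{GPPR}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz, \emph{Distance labeling in graphs}, J. Algorithms \textbf{53} (2004), 85--112.

\bibitem{GKLPS}
P.~Gawrychowski, F.~Kuhn, J.~{\L}opusza\'nski, K.~Panagiotou, and P.~Su, \emph{Labeling schemes for nearest common ancestors through minor-universal trees}, SODA, 2018.

\bibitem{GL}
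P.~Gawrychowski and J.~{\L}opusza\'nski, \emph{Better labeling schemes for nearest common ancestors through minor-universal trees}, 2017, arXiv:1707.06011.

\bibitem{KPS}
F.~Kuhn, K.~Panagiotou, and P.~Su, \emph{Nearest common ancestors: Universal trees and improved labeling schemes}, 2017, arXiv:1707.08807.

\bibitem{Peleg}
D.~Peleg, \emph{Informative labeling schemes for graphs}, MFCS, LNCS, vol.~1893, 2000, pp.~579--588.

\bibitem{Shamir}
A.~Shamir, \emph{How to share a secret}, Comm. ACM \textbf{22} (1979), no.~11, 612--613.

\end{thebibliography}

\end{document}
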